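\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tn}{\tilde{n}}
\newcommand{\tm}{\tilde{m}}
\newcommand{\Lam}{\Lambda_{\bar{n},\theta}}

\begin{document}

\title[Polynomial eigenbases for deformed CMS operators]{Existence and
explicit form of polynomial eigenbases for deformed
Calogero-Moser-Sutherland operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every non-zero value of the coupling constant, we determine exactly
which deformed Calogero-Moser-Sutherland operators of hypergeometric type
have a basis of polynomial eigenfunctions. When the coupling constant is
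not a negative rational number, the criterion involves only skew diagrams
with one or two boxes, and we construct the basis whenever it exists. We
also expand the super Jack polynomials in deformed Schur polynomials with
closed-form coefficients, without any assumption on their eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to decide when a deformed
Calogero-Moser-Sutherland (CMS) operator has a basis of polynomial
eigenfunctions, and to write such a basis down.

To define the operators, fix a complex number $\theta\neq0$, a pair
$\bar n=(n,\tn)\neq(0,0)$ of non-negative integers, and polynomials
\[
 \alpha(x)=\alpha_2x^2+\alpha_1x+\alpha_0,\qquad \beta(x)=\beta_1x+\beta_0 .
\]
We use variables $x_1,\ldots,x_{n+\tn}$, write
$\partial_i=\partial/\partial x_i$, and set $\sigma_i=1$ for $i\leq n$ and
$\sigma_i=-1/\theta$ for $i>n$. With $E^\ell=\sum_ix_i^\ell\partial_i$ and
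\[
 D^k=\sum_i\sigma_i^{-1}x_i^k\partial_i^2
 +2\theta\sum_{i\neq j}\frac{\sigma_jx_i^k}{x_i-x_j}\partial_i
 +k\sum_i(1+\theta\sigma_i)x_i^{k-1}\partial_i ,
\]
the deformed CMS operator is, in the normalisation of \cite{H},
\[
 \cL=\alpha_2D^2+\alpha_1D^1+\alpha_0D^0+\beta_1E^1+\beta_0E^0 .
\]
Its natural domain is the algebra $\Lam$ of polynomials $f$ that are
symmetric in the first $n$ and in the last $\tn$ variables, and satisfy
$(\partial_i+\theta\partial_I)f=0$ on $x_i=x_I$ for $i\leq n<I$. A basis
consisting of eigenfunctions of $\cL$ will be called an \emph{eigenbasis}.
We call $\theta$ \emph{non-special} if it is neither zero nor a negative
rational number.

Halln\"as \cite{H}, continuing joint work with Langmann \cite{HL},
constructed eigenfunctions of $\cL$ as series in certain polynomials
$f^{(\bar m)}_a$ that deform the super Schur polynomials. Here
$\bar m=(m,\tm)$ can be chosen independently of $\bar n$. His Theorem 6.1
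gives an eigenbasis when $\theta$ is non-special and all the relevant
partitions are \emph{$\bar m$-admissible}, a condition that forbids certain
coincidences of eigenvalues. His Theorem 7.1 expands the super Jack
polynomials under the same condition, and he leaves open whether it holds
in that case for general $\bar m$. In fact it does not. For $\bar m=(1,3)$
it requires the partitions $(3,3)$ and $(4,1,1)$ to have different
eigenvalues, but these eigenvalues agree for all $\theta$, $\alpha$ and
$\beta$.

Later work has mostly treated generic parameters. For $\alpha_2=0$ the super
Hermite and Laguerre polynomials were studied by Desrosiers and Halln\"as
\cite{DH}. For $\alpha_2\neq0$ the important parameter is
\begin{equation}\label{kappa}
 \kappa=2n_\theta+2+\beta_1/\alpha_2,\qquad n_\theta=\theta n-\tn .
\end{equation}
Sergeev and Veselov \cite{SV09} constructed the super Jacobi polynomials,
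and observed that Okounkov's binomial formula \cite{O,OO} makes them well
defined for non-special $\theta$ and
$\kappa\notin\mathbb{Z}+\theta\mathbb{Z}$. These conditions are sufficient
but not necessary.

We obtain a necessary and sufficient condition. For non-special $\theta$
and $\alpha_2\neq0$, an eigenbasis fails to exist precisely when there is a
skew diagram with one or two boxes, whose contents satisfy one linear
equation, and on which an explicit quadratic polynomial in the content does
not vanish (Theorem \ref{mainThm}). The remaining cases are settled by
Proposition \ref{linearProp} and Theorem \ref{specialThm}, so that the
question is answered for all $\bar n$, $\alpha$, $\beta$ and $\theta\neq0$.
In particular, if $n,\tn\geq1$ and $\alpha_2\neq0$, there is never an
eigenbasis for negative rational $\theta$.

We also remove the admissibility hypothesis from the series expansion of
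the super Jack polynomials, and give its coefficients in closed form for
every $\bar m$ (Theorem \ref{seriesThm}). For $\tm=0$ this expansion is of a
known type. It is a raising operator formula of the kind proposed by
Shiraishi \cite{Sh}, its coefficients come from the Jack limit of the series
of Noumi and Shiraishi \cite{NS}, and a related formula is due to Lassalle
and Schlosser \cite{LS}. The new case is $m,\tm\geq1$.

The paper is organised as follows. Section 2 computes the action of $\cL$
on the super Jack polynomials. Section 3 proves the criterion for
non-special $\theta$, and Section 4 treats the remaining parameter values.
Section 5 contains the series expansion, and Section 6 lists some open
problems.

\section{Symmetric functions and super Jack polynomials}
We follow Chapter VI of Macdonald \cite{M}, with $\theta$ the inverse of his
parameter. A box $s=(i,j)$ has content $c(s)=j-1-\theta(i-1)$. If
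$s\in\lambda$, it has arm length $a(s)=\lambda_i-j$ and leg length
$l(s)=\lambda'_j-i$. We put
\[
 b(u)=\frac{u+\theta}{u+1},\qquad
 g(u)=\frac{b(u-1)}{b(u-1-\theta)}=\frac{(u-1+\theta)(u-\theta)}{u(u-1)}
 =1+\frac{\theta(1-\theta)}{u(u-1)} .
\]
Let $b_\lambda(s)=b(a(s)+\theta l(s))$ for $s\in\lambda$, and
$b_\lambda=b_\lambda(\theta)=\prod_{s\in\lambda}b_\lambda(s)$.

For non-special $\theta$, the Jack functions $P_\lambda$ form a basis of the
algebra $\Lambda=\mathbb{C}[p_1,p_2,\ldots]$ of symmetric functions. They
satisfy $CP_\lambda=\sum_{s\in\lambda}c(s)P_\lambda$, where
\[
 2C=\sum_{r,k\geq1}\Big(rk\,p_{r+k}\frac{\partial^2}{\partial p_r\partial p_k}
 +\theta(r+k)p_rp_k\frac{\partial}{\partial p_{r+k}}\Big)
 +(1-\theta)\sum_{r\geq1}r(r-1)p_r\frac{\partial}{\partial p_r}.
\]
The operator $T=\theta^{-1}\partial/\partial p_1$ is adjoint to
multiplication by $p_1$. The Pieri rule
$p_1P_\mu=\sum_\lambda\psi'_{\lambda/\mu}P_\lambda$ of \cite[VI (6.24)]{M}
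therefore gives
\[
 TP_\lambda=\sum_\mu t_{\lambda\mu}P_\mu,\qquad
 t_{\lambda\mu}=\frac{b_\mu}{b_\lambda}\psi'_{\lambda/\mu},
\]
where $\lambda/\mu$ is a single box. If this box lies in row $i$, then
$t_{\lambda\mu}$ is the product of the $b_\mu(s)$ over row $i$ of $\mu$,
divided by the same product for $\lambda$. Such quotients telescope. We
write $d_{ik}=\lambda_i-\lambda_k+\theta(k-i)$.

\begin{lemma}\label{rowLemma}
Let $\lambda/\mu$ be a vertical strip meeting row $i$, and let $K\geq i$.
Let $B(\lambda)$ be the product of $b_\lambda(s)$ over the boxes in row $i$
of $\lambda$ with $l(s)\leq K-i$. If $\mu_{K+1}<\lambda_{K+1}$, then
\[
 \frac{B(\mu)}{B(\lambda)}=\prod_{i<k\leq K,\ \mu_k=\lambda_k}g(d_{ik}).
\]
If $\mu_{K+1}=\lambda_{K+1}$, the right-hand side must be divided by
$b(d_{i,K+1}-1-\theta)$.
\end{lemma}

\begin{proof}
The boxes of leg length $k-i$ have arm lengths $u$ with
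$\lambda_i-\lambda_k\leq u<\lambda_i-\lambda_{k+1}$. On passing to $\mu$,
the bound $\lambda_i-\lambda_k$ is unchanged if $\mu_k<\lambda_k$, and drops
by one otherwise. In the latter case leg length $k-i$ gains the factor
$b(d_{ik}-1)$, and leg length $k-i-1$ loses the factor $b(d_{ik}-1-\theta)$.
\end{proof}

Thus, if $\lambda/\mu$ is a box in row $i$ and $K\geq\ell(\lambda)$,
\begin{equation}\label{tFormula}
 t_{\lambda\mu}=\frac{\lambda_i+\theta(K-i)}{\lambda_i-1+\theta(K+1-i)}
 \prod_{i<k\leq K}g(d_{ik}).
\end{equation}
For non-special $\theta$ all factors are finite and non-zero.

Let $\varphi_{\bar n}:\Lambda\to\Lam$ be the homomorphism
$p_r\mapsto\sum_i\sigma_ix_i^r$. The super Jack polynomials are
$SP_\lambda=\varphi_{\bar n}(P_\lambda)$. Let $H_{\bar n}$ be the set of
partitions with $\lambda_{n+1}\leq\tn$. For non-special $\theta$, the
$SP_\lambda$ with $\lambda\in H_{\bar n}$ form a basis of $\Lam$, and all
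other $SP_\lambda$ vanish \cite{SV04,SV05}.

We need the action of $\cL$ in this basis. Formulae of this kind are well
known (cf.\ \cite{DH,SV09}), and we include a short derivation. Put
$\gamma(s)=c(s)+n_\theta$, and let $E$ be the degree operator on $\Lambda$.

\begin{lemma}\label{actionLemma}
For every $\theta\neq0$,
\begin{equation}\label{intertwine}
 D^2\varphi_{\bar n}=2\varphi_{\bar n}\big(C+(n_\theta+1)E\big),\qquad
 E^0\varphi_{\bar n}=\varphi_{\bar n}\big(n_\theta T+[T,C]\big),
\end{equation}
and $\cL$ preserves $\varphi_{\bar n}(\Lambda)$. If $\theta$ is non-special,
$\alpha_2=1$ and $\alpha_0=0$, then
\begin{equation}\label{action}
 \cL SP_\lambda=\varepsilon_\lambda SP_\lambda+\sum_{\mu=\lambda\setminus s}
 \gamma(s)\big(\alpha_1(\gamma(s)+1)+\beta_0\big)t_{\lambda\mu}SP_\mu,
\end{equation}
where $\varepsilon_\lambda=\sum_{s\in\lambda}(2c(s)+\kappa)$.
\end{lemma}

\begin{proof}
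Write $p_r$ also for $\varphi_{\bar n}(p_r)$, and set $p_0=n_\theta/\theta$.
Using $\theta\sigma_i^2=(\theta-1)\sigma_i+1$ we find
\[
 D^2p_r=\theta r\sum_{k=0}^rp_kp_{r-k}+r\big((1-\theta)(r-1)+2\big)p_r .
\]
Moreover, $D^2(p_rp_k)=p_rD^2p_k+p_kD^2p_r+2rk\,p_{r+k}$. As $D^2$ has order
two, this proves the first identity. The second follows from
$E^0p_r=rp_{r-1}$ and $[T,C]=\sum_{r\geq2}rp_{r-1}\partial/\partial p_r$.
It gives $E^0SP_\lambda=\sum\gamma(s)t_{\lambda\mu}SP_\mu$. The other claims
now follow from $D^1=\frac12[E^0,D^2]$ and $D^0=[E^0,D^1]$.
\end{proof}

We shall also use the operator $\cD=D^2-(n_\theta+1+\theta)E^1$, that is,
\begin{equation}\label{LB}
 \cD=\sum_i\sigma_i^{-1}(x_i\partial_i)^2+\theta\sum_{i<j}
 \frac{x_i+x_j}{x_i-x_j}(\sigma_jx_i\partial_i-\sigma_ix_j\partial_j).
\end{equation}

\section{Polynomial eigenfunctions of deformed CMS operators}
In this section $\theta$ is non-special and $\alpha_2\neq0$. We first locate
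the poles, in $\kappa$, of the coefficients of a generic eigenfunction. We
then show that each pole that survives is detected by a Jordan block.

\begin{definition}\label{resDef}
A \emph{resonance} is a skew diagram $S=\{s,s'\}$ with one box ($s=s'$) or
two boxes, such that
\begin{equation}\label{res}
 \kappa+c(s)+c(s')=0 .
\end{equation}
If $\theta=1$, we require in addition that $S$ be connected.
\end{definition}

A skew diagram with two boxes is either a domino, or is disconnected with
one box strictly above and strictly to the right of the other.

For $\mu\subseteq\lambda$ define rational functions $Z_{\lambda\mu}$ of
$\kappa$ by $Z_{\lambda\lambda}=1$ and
\begin{equation}\label{Zrec}
 (\varepsilon_\lambda-\varepsilon_\mu)Z_{\lambda\mu}
 =\sum_\nu Z_{\lambda\nu}t_{\nu\mu},
\end{equation}
where $\nu\subseteq\lambda$ and $\nu/\mu$ is a box. We solve this recursion
using Okounkov's interpolation polynomials \cite{O,OO}, in the form given in
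\cite[Section 2]{SV09}. Fix $K\geq\ell(\lambda)$, and put
$\zeta=\theta+(\kappa-1)/2$ and $X_i=(z_i-\theta i+\zeta)^2$ for $i\leq K$.
For $\ell(\mu)\leq K$ let
\[
 I_\mu(z)=\sum_R\psi_R\prod_{s\in\mu}
 \Big(X_{R(s)}-\big(c(s)-\theta R(s)+\zeta\big)^2\Big).
\]
The sum is over reverse tableaux $R$ of shape $\mu$ with entries at most
$K$, and $\psi_R$ is the weight of $R$ in the tableau formula for $P_\mu$.
The cited results state that $I_\mu$ is a symmetric polynomial in $X$ over
$\mathbb{C}[\kappa]$ with top degree part $P_\mu(X)$, that $I_\mu(\nu)=0$ for
partitions $\nu\not\supseteq\mu$, and that $I_\mu(\mu)$ is a non-zero
polynomial in $\kappa$. Note that $I_{(1)}(\nu)=\varepsilon_\nu$.

The first assertion below is essentially Okounkov's binomial formula. The
point of the second is that it involves only the boxes of $\lambda/\mu$.

\begin{proposition}\label{poleProp}
We have
\[
 Z_{\lambda\mu}=\frac{b_\mu I_\mu(\lambda)}{b_\lambda I_\lambda(\lambda)} .
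\]
At every pole $\kappa$ of $Z_{\lambda\mu}$, the diagram $\lambda/\mu$
contains a resonance.
\end{proposition}

\begin{proof}
The $I_\nu$ form a basis, over $\mathbb{C}[\kappa]$, of the symmetric
polynomials in $X$. For any such polynomial $f$ we claim that
\begin{equation}\label{Ipieri}
 (f-f(\mu))I_\mu=\sum_{\nu\supsetneq\mu}a_{\mu\nu}I_\nu,\qquad
 a_{\mu\nu}\in\mathbb{C}[\kappa].
\end{equation}
Indeed, the left-hand side vanishes at all partitions that do not strictly
contain $\mu$. If such a partition occurred in its expansion, evaluation at
a minimal one would give a contradiction.

For $f=I_{(1)}$, comparison of top degree parts gives
$a_{\mu\nu}=\psi'_{\nu/\mu}$. Evaluating \eqref{Ipieri} at $\lambda$ then
shows that the stated quotient satisfies \eqref{Zrec}.

Now fix a pole $\kappa$ of $Z_{\lambda\mu}$, and choose $\nu$ maximal with
$\mu\subseteq\nu\subsetneq\lambda$ such that $Z_{\lambda\nu}$ has a pole
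there. By \eqref{Ipieri}, $(f(\lambda)-f(\nu))Z_{\lambda\nu}$ is regular, so
$f(\lambda)=f(\nu)$ at $\kappa$ for all $f$. Hence the numbers
$(\lambda_i-\theta i+\zeta)^2$ are a permutation of the numbers
$(\nu_i-\theta i+\zeta)^2$.

Discard the rows in which $\lambda$ and $\nu$ agree, and let $i$ be the
first remaining row. For some remaining row $j\geq i$,
\[
 \lambda_i-\theta i+\zeta=\pm(\nu_j-\theta j+\zeta).
\]
The plus sign is impossible, since $\lambda_i>\nu_j$ and $\theta$ is
non-special. The minus sign gives \eqref{res} for the boxes
$s=(i,\lambda_i)$ and $s'=(j,\nu_j+1)$, both of which lie in $\lambda/\mu$.

Suppose that $\theta\neq1$. If one of these boxes is strictly above and to
the right of the other, they form a resonance. Otherwise the rectangle that
they span lies in $\lambda/\mu$. Its centre is a box, a domino or a
$2\times2$ square. This box, this domino, or the antidiagonal of this square
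is a resonance.

Suppose that $\theta=1$. Then all $t_{\nu\mu}$ equal $1$, and \eqref{Zrec}
shows that $Z_{\lambda\mu}$ is the product of the corresponding functions
for the connected components of $\lambda/\mu$. We may thus assume that
$\lambda/\mu$ is connected. Along a path of adjacent boxes from $s$ to $s'$
the content changes in steps of $\pm1$. The path therefore contains a box or
a domino with mean content $(c(s)+c(s'))/2$, and this is a resonance.
\end{proof}

Fix a zero $x_0$ of $\alpha$, and put
\[
 v(s)=\frac{\alpha'(x_0)(\gamma(s)+1)+\beta(x_0)}{\alpha_2},\qquad
 w(s)=\gamma(s)v(s),\qquad w_{\lambda/\mu}=\prod_{s\in\lambda/\mu}w(s).
\]
Let $H\subseteq H_{\bar n}$ be closed under the removal of boxes, and let
$V_H$ be the span of the $SP_\lambda$ with $\lambda\in H$. The choice
$H=H_{\bar n}$ gives $\Lam$, and $H=H_{\bar n}\cap H_{\bar m}$ gives the
space in \cite[Theorem 6.1]{H}.

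\begin{theorem}\label{mainThm}
Let $\theta$ be non-special and $\alpha_2\neq0$. Then $\cL$ has an
eigenbasis in $V_H$ if and only if
\[
 w(s)w(s')=0
\]
for every resonance $\{s,s'\}$ contained in a partition in $H$. In that case
an eigenbasis, with eigenvalues $\alpha_2\varepsilon_\lambda$, is given by
\begin{equation}\label{eigenbasis}
 \mathcal{P}_\lambda(x)=\sum_{\mu\subseteq\lambda,\ w_{\lambda/\mu}\neq0}
 w_{\lambda/\mu}Z_{\lambda\mu}\,SP_\mu(x_1-x_0,\ldots,x_{n+\tn}-x_0),
 \qquad\lambda\in H,
\end{equation}
and every $Z_{\lambda\mu}$ in this sum is regular at the given value of
$\kappa$.
\end{theorem}

\begin{proof}
Translation of all variables by $x_0$ is the operator $\exp(x_0E^0)$, which
preserves $V_H$. After translating and dividing by $\alpha_2$ we may assume
that $x_0=0$ and $\alpha_2=1$. Then \eqref{action} reads
\begin{equation}\label{wAction}
 \cL SP_\lambda=\varepsilon_\lambda SP_\lambda
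 +\sum_{\mu=\lambda\setminus s}w(s)t_{\lambda\mu}SP_\mu .
\end{equation}

Suppose that the condition holds. Keep $w$ fixed and let $\kappa$ vary. By
\eqref{Zrec}, for generic $\kappa$ the sum \eqref{eigenbasis} is an
eigenvector of the operator defined by \eqref{wAction}. If
$w_{\lambda/\mu}\neq0$, then $\lambda/\mu$ contains no resonance for the
given value of $\kappa$. By Proposition \ref{poleProp}, $Z_{\lambda\mu}$ is
regular there, so the eigenvalue equation persists at this value. The
$\mathcal{P}_\lambda$ are unitriangular in the $SP_\mu$, and hence form a
basis.

Conversely, let $S=\{s,s'\}$ be a resonance with $w(s)w(s')\neq0$, and write
$S=\lambda/\mu$ with $\lambda\in H$. Then
$\varepsilon_\lambda=\varepsilon_\mu$. The $SP_\nu$ with
$\mu\subseteq\nu\subseteq\lambda$ span a subquotient of $V_H$ for $\cL$. If
$\cL$ is diagonalisable, this subquotient contains an eigenvector in which
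$SP_\lambda$ has coefficient $1$. Its eigenvalue is $\varepsilon_\lambda$,
and we compare coefficients of $SP_\mu$ in the eigenvalue equation.

If $S$ is a box, we get $w(s)t_{\lambda\mu}=0$, a contradiction. If $S$ has
two boxes, put $\nu=\lambda\setminus s$, $\nu'=\lambda\setminus s'$ and
$d=c(s)-c(s')\neq0$. For a domino only one of these, say $\nu$, is a
partition, and $\varepsilon_\lambda-\varepsilon_\nu=d$. We get
$w(s)w(s')t_{\lambda\nu}t_{\nu\mu}/d=0$, again a contradiction.

Finally, let $S$ be disconnected, with $s$ in row $i$ and $s'$ in row
$i'>i$. Then $\theta\neq1$ and
$\varepsilon_\lambda-\varepsilon_\nu=d=\varepsilon_{\nu'}-\varepsilon_\lambda$,
and we get
\begin{equation}\label{diamond}
 w(s)w(s')\big(t_{\lambda\nu}t_{\nu\mu}-t_{\lambda\nu'}t_{\nu'\mu}\big)=0 .
\end{equation}
By \eqref{tFormula}, $t_{\nu\mu}=t_{\lambda\nu'}$. The products
$t_{\lambda\nu}$ and $t_{\nu'\mu}$ differ only in the factor with $k=i'$,
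which is $g(d)$ in the former and $g(d+1)$ in the latter. Since
\[
 g(d)-g(d+1)=\frac{2\theta(1-\theta)}{(d-1)d(d+1)}\neq0,
\]
equation \eqref{diamond} is impossible.
\end{proof}

In most cases the criterion is a condition on $\kappa$ alone. We write
$\mathbb{N}=\{0,1,\ldots\}$. Note that $v$ vanishes identically only if
$\alpha'(x_0)=\beta(x_0)=0$, in which case the translated super Jack
polynomials form an eigenbasis.

\begin{corollary}
Let $\theta$ be non-special, $\alpha_2\neq0$ and $n,\tn\geq1$. Suppose that
either
\begin{enumerate}
\item $\theta$ is rational, $\theta\neq1$ and $v$ is not identically zero, or
\item $\theta\notin\mathbb{Q}$ and $v$ vanishes at no box of a partition in
$H_{\bar n}$.
\end{enumerate}
Then $\cL$ has an eigenbasis in $\Lam$ if and only if
$\kappa\notin\theta\mathbb{N}-\mathbb{N}$.
\end{corollary}

\begin{proof}
A resonance forces $\kappa=\theta k-j$ with $j,k\in\mathbb{N}$. Conversely,
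for such $\kappa$ the diagram $\{(1,j+1),(k+1,1)\}$ is a resonance if
$j,k\geq1$. If $jk=0$ there is a resonance in the first row or column.

In case (1) we may take $j$ and $k$ arbitrarily large, and so avoid the
zeros of $w$. In case (2), $\gamma$ vanishes only at $(n+1,\tn+1)$, which
lies in no partition in $H_{\bar n}$.
\end{proof}

The condition on $v$ in (2) cannot be dropped. If $\bar n=(1,1)$,
$\theta\notin\mathbb{Q}$ and $\kappa=\theta k-j$ with $j,k\geq1$, then the
only relevant resonance is $\{(1,j+1),(k+1,1)\}$. An eigenbasis then exists
exactly when $v$ vanishes at one of these two boxes.

\section{The remaining parameter values}
We now treat $\alpha_2=0$, and then negative rational $\theta$. For
non-special $\theta$ the existence statement in the next proposition is
known \cite{H,DH}.

\begin{proposition}\label{linearProp}
Let $\alpha_2=0$ and $\theta\neq0$. Then $\cL$ has an eigenbasis in $\Lam$
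if and only if $\beta_1\neq0$ or $\alpha=\beta=0$.
\end{proposition}

\begin{proof}
We first check that $\cL$ preserves $\Lam$. This is immediate for $E^0$,
$E^1$ and $E^2$. Since $[D^0,E^2]=4D^1-2(n_\theta+1+\theta)E^0$, it suffices
to consider
\[
 D^0=\sum_i\sigma_i^{-1}\partial_i^2
 +2\theta\sum_{i<j}\frac{\sigma_j\partial_i-\sigma_i\partial_j}{x_i-x_j}.
\]
For $f\in\Lam$, $D^0f$ is a polynomial with the required symmetry. Fix
$i\leq n<I$, put $\partial=\partial_i+\theta\partial_I$, and write
$\partial f=(x_i-x_I)F$.

On $x_i=x_I$, the terms of $D^0$ involving only $x_i$ and $x_I$ contribute
$2\partial F-2\partial F=0$ to $\partial D^0f$. The two terms coupling them
to a third variable $x_j$ contribute
\[
 \frac{2\theta\big(\sigma_j(\partial_i+\partial_I)
 +(\theta^{-1}-1)\partial_j\big)\partial f}{x_i-x_j}
 -\frac{2\theta\sigma_j\,\partial f}{(x_i-x_j)^2}.
\]
This vanishes, as do the contributions of the other terms, because they
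involve only $\partial f$ and its derivatives along the hyperplane. Thus
$D^0f\in\Lam$.

Now $\cL-\beta_1E^1$ lowers degrees. If $\beta_1\neq0$, then $\cL$ acts by
distinct scalars on the successive quotients of the degree filtration, and
so is diagonalisable. If $\beta_1=0$, then $\cL$ is locally nilpotent, so it
is diagonalisable only if it vanishes on $\Lam$. In that case, with
$p=\sum_i\sigma_ix_i^2$, we have
$0=\cL(p^2)-2p\cL p=8\sum_i\sigma_i\alpha(x_i)x_i^2$. Hence $\alpha=0$, and
$\cL p=0$ then gives $\beta=0$.
\end{proof}

The operator $\cL$ for $\bar n=(0,\tn)$ is $-\theta$ times the operator for
$(\tn,0)$, with $\theta$ replaced by $1/\theta$ and $\beta$ by
$-(\beta+(1+\theta)\alpha')/\theta$. The following theorem therefore
completes the classification. We keep Definition \ref{resDef} and the
function $v$.

\begin{theorem}\label{specialThm}
Let $\alpha_2\neq0$ and $\theta=-r/q$, with $r,q$ coprime positive integers.
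\begin{enumerate}
\item If $n,\tn\geq1$, or if $\tn=0$ and $q<n$, then $\cL$ has no eigenbasis
in $\Lam$.
\item If $\tn=0$ and $q\geq n$, then $\cL$ has an eigenbasis in $\Lam$ if and
only if $v(s)v(s')=0$ for every resonance $\{s,s'\}$ in the first $n$ rows,
with the following exception. When $q=n\geq2$, no condition is imposed by the
diagrams $\{(1,r+1),(i,1)\}$ with $1\leq i<n$, nor, if $r=1$, by
$\{(1,2),(1,3)\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $\cL$ has an eigenbasis, it is diagonalisable on the invariant
subspace $\varphi_{\bar n}(\Lambda)$, and on the quotients of its degree
filtration. By \eqref{intertwine}, $C$ is then diagonalisable on
$\varphi_{\bar n}(\Lambda)$. We show that this is false.

Let $n,\tn\geq1$. Setting variables to zero gives a surjection onto
$\varphi_{(1,1)}(\Lambda)$ that commutes with $C$, so we may assume
$\bar n=(1,1)$. Put $f_0=x_1^rx_2^q$ and
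$f_1=x_1^{r-1}x_2^{q-1}(x_1^2+x_2^2)$. Since $r+\theta q=0$, both lie in
$\Lam$, and \eqref{LB} gives
\[
 \cD f_0=(r^2-\theta q^2)f_0,\qquad
 \cD f_1=(r^2-\theta q^2)f_1-2(1-\theta)f_0 .
\]
This is a Jordan block, and it remains to see that
$f_0,f_1\in\varphi_{\bar n}(\Lambda)$.

For $\theta=-1$ this is clear, as both are symmetric. Otherwise put
$\sigma=-1/\theta$, $x_1=u+\sigma z$ and $x_2=u-z$. Then
$\Lam=\mathbb{C}[u,z^2,z^3]$. Up to the factor $1+\sigma$, the images of
$p_1,p_2,p_3$ are
\[
 u,\qquad u^2+\sigma z^2,\qquad u^3+3\sigma uz^2+\sigma(\sigma-1)z^3,
\]
and these generate $\Lam$.

Next let $\tn=0$ and $q<n$. We let $\theta$ vary near $\theta_0=-r/q$, and
take $\lambda=(r+1,1^{q-1})$. By \cite[VI (10.20)]{M},
\[
 P_\lambda(1^n)=\prod_{s\in\lambda}\frac{n\theta+c(s)}{a(s)+\theta l(s)+\theta}.
\]
At $\theta_0$ no numerator vanishes, but the denominator for $s=(1,1)$ does.
So $P_\lambda(x_1,\ldots,x_n)$ has a pole at $\theta_0$. Let $f_0\neq0$ and
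$f_1$ be its first two Laurent coefficients, and let $m_\mu$ be a monomial
symmetric polynomial in $f_0$ that is maximal in the dominance order. Then
$\mu<\lambda$.

Write $C-\sum_{s\in\lambda}c(s)=C_0+(\theta-\theta_0)C_1$. Both $C_0$ and
$C_1$ are triangular in the monomial basis, and the diagonal entry of $C_1$
at $\mu$ is $\sum_i(i-1)(\lambda_i-\mu_i)\neq0$. We have $C_0f_0=0$ and
$C_0f_1=-C_1f_0$.

Suppose that $C_0$ is diagonalisable, and let $\pi$ be the spectral
projection onto its kernel. Then $\pi$ is triangular and $\pi f_0=f_0$, so
its diagonal entry at $\mu$ is $1$. Hence $m_\mu$ occurs in $\pi C_1f_0$.
This contradicts $\pi C_1f_0=-\pi C_0f_1=0$.

(2) The tableau formula for $P_\lambda(x_1,\ldots,x_n)$ involves only factors
$b(a+\theta l)^{\pm1}$ with $a\geq0$ and $0\leq l\leq n-2$. These polynomials
are therefore regular at $\theta=-r/q$, and form a basis of $\Lam$. By
continuity and \eqref{tFormula} with $K=n$, formula \eqref{wAction} holds
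with $w$ replaced by $v$ and $t_{\lambda\mu}$ replaced by
\[
 \tilde t_{\lambda\mu}=\gamma(s)t_{\lambda\mu}
 =\big(\lambda_i+\theta(n-i)\big)\prod_{i<k\leq n}g(d_{ik}).
\]
All these factors are finite. The only one that can vanish is $g(d_{1n})$,
and it does so exactly when $q=n\geq2$ and $\lambda_1-\lambda_n=r+1$.

Let $\tilde Z_{\lambda\mu}$ solve \eqref{Zrec} with $\tilde t$ in place of
$t$, so that
$\tilde Z_{\lambda\mu}=Z_{\lambda\mu}\prod_{s\in\lambda/\mu}\gamma(s)$. As a
rational function of $(\theta,\kappa)$, its denominator is a product of
factors $\varepsilon_\lambda-\varepsilon_\nu$ and of polynomials in $\theta$
that do not vanish at $-r/q$. Apply Proposition \ref{poleProp} for irrational
$\theta$. It shows that each factor of the first kind that remains in lowest
terms is proportional to $\kappa+c(s)+c(s')$, for a skew diagram
$\{s,s'\}\subseteq\lambda/\mu$.

Consequently, also for $\theta=-r/q$, every pole of $\tilde Z_{\lambda\mu}$
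comes from a resonance in $\lambda/\mu$. If $q>n$ or $n=1$, the proof of
Theorem \ref{mainThm} now applies unchanged.

Let $q=n\geq2$. For necessity, we must write each non-exceptional resonance
$S$ as $\lambda/\mu$ in such a way that $g(d_{1n})\neq0$ whenever a box is
removed from the first row. This is unnecessary if $S$ misses the first row.
It is also unnecessary if $S$ is disconnected and meets rows $1$ and $n$,
since \eqref{diamond} then uses only $g(d)\neq g(d+1)$. The other cases are
as follows.
\begin{itemize}
\item If $S$ is a box or a domino whose first box is $(1,j)$, take
$\mu=((j-1)^n)$. This works unless $r=1$ and $S$ is a horizontal domino. In
that case $j\geq3$, and $\mu=(j-1)$ works.
\item If $S=\{(1,j),(i,j')\}$ is disconnected with $i<n$, then $\lambda_n$ can
be any of $0,\ldots,j'-1$. Some choice has $j-\lambda_n\neq r+1$, unless
$j'=1$ and $j=r+1$, which is exceptional.
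\end{itemize}

For sufficiency, it is enough to show the following: if
$\tilde Z_{\lambda\mu}$ is not identically zero and $\lambda/\mu$ contains an
exceptional resonance $S$, then it also contains a non-exceptional one. By
\eqref{Zrec}, the boxes of $\lambda/\mu$ can be removed in some order with
all $\tilde t$ non-zero.

If $S=\{(1,r+1),(i,1)\}$, then row $n$ is non-empty when $(1,r+1)$ is
removed. So $\lambda/\mu$ contains the segment from $(i+1,1)$ to $(n,1)$. If
$r=1$ and $S=\{(1,2),(1,3)\}$, then row $n$ is non-empty when $(1,2)$ is
removed, and does not have length $1$ at the earlier moment when $(1,3)$ is
removed. So $\lambda/\mu$ contains the segment from $(2,2)$ to $(n,2)$.

Since $n\theta=-r$, in both cases the ends of the segment have the same
content sum as $S$. The central box or domino of the segment is thus a
non-exceptional resonance.
\end{proof}

\section{Series expansions of the super Jack polynomials}
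In this section $\theta$ is again non-special. Fix $\bar m=(m,\tm)$, put
$M=m+\tm$, and let $\tau_j=1$ for $j\leq m$ and $\tau_j=-1/\theta$ for $j>m$.
With
\[
 G(y)=\prod_{j<l}(1-y_l/y_j)^{\theta\tau_j\tau_l},\qquad
 \Pi(x,y)=\prod_{i,j}(1-x_iy_j)^{-\theta\sigma_i\tau_j},
\]
the polynomials $f^{(\bar m)}_a$, $a\in\mathbb{Z}^M$, are defined by
$G\Pi=\sum_af^{(\bar m)}_a(x)y^a$. Here $G$ is expanded in
$\mathcal{R}=\mathbb{C}[[y_2/y_1,\ldots,y_M/y_{M-1}]]$.

For $\lambda\in H_{\bar m}$ let
${}_m\lambda=(\lambda_{m+1},\lambda_{m+2},\ldots)$, and put
\[
 \hat\lambda=(\lambda_1,\ldots,\lambda_m,{}_m\lambda'_1,\ldots,{}_m\lambda'_{\tm}),
 \qquad \omega_\lambda=(-1)^{|{}_m\lambda|}b_{{}_m\lambda'}(1/\theta).
\]
We use three facts from \cite[Lemma 3.2, Proposition 3.1, Corollary 5.1]{H}:
\begin{itemize}
\item $SP_\lambda(y)\in y^{\hat\lambda}\mathcal{R}$, with leading coefficient
$\omega_\lambda$;
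\item $\Pi=\sum_\mu b_\mu SP_\mu(x)SP_\mu(y)$;
\item $f^{(\bar m)}_a=0$ unless $a_j+\cdots+a_M\geq0$ for all $j$.
\end{itemize}
Setting $y_M=0$ shows that $f^{(m,\tm)}_{(a,0)}=f^{(m,\tm-1)}_a$ for
$\tm\geq1$. When expanding $SP_\lambda$ we may therefore assume that
$\tm=\lambda_{m+1}$.

We now define the coefficients. For $\xi\in\mathbb{C}^M$, $i,j\leq m$ and
$I,J\leq\tm$, let
\begin{gather*}
 d_{ij}=\xi_i-\xi_j+\theta(j-i),\qquad
 \tilde d_{IJ}=\xi_{m+I}-\xi_{m+J}+(J-I)/\theta,\\
 h_{jI}=\xi_j-I+\theta(\xi_{m+I}+m-j).
\end{gather*}
For $\nu\in\mathbb{N}^{k-1}$, and with $(u)_r=u(u+1)\cdots(u+r-1)$, put
\[
 A_\nu(d;\theta)=\prod_{1\leq i<j\leq k}\frac{(d_{ij}+\theta)_{\nu_i}}{(d_{ij}+1)_{\nu_i}}
 \prod_{1\leq i\leq j<k}\frac{(d_{ij}+1-\theta-\nu_j)_{\nu_i}}{(d_{ij}-\nu_j)_{\nu_i}} .
\]
By an \emph{array} we mean a family $\nu=(\nu_{jl})_{1\leq j<l\leq M}$ in
$\mathbb{N}$ such that $\nu_{jl}\leq1$ whenever $j\leq m<l$. Its weight is
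$\sum\nu_{jl}(e_j-e_l)$, where the $e_j$ are the standard basis vectors. The
weight lies in the cone $Q_+$ generated by the vectors $e_j-e_{j+1}$.

For $l\leq m$ let $W_l(\xi;\nu)=A_{(\nu_{1l},\ldots,\nu_{l-1,l})}(d;\theta)$.
For $l=m+J$ let
\begin{multline*}
 W_l(\xi;\nu)=A_{(\nu_{m+1,l},\ldots,\nu_{l-1,l})}(\tilde d;1/\theta)\\
 \times\prod_{\substack{j\leq m\\ \nu_{jl}=1}}\Bigg(-\frac{\prod_{I\leq J}b(h_{jI})}
 {\prod_{I<J}b(h_{jI}+1+\theta\nu_{m+I,l})}
 \prod_{\substack{j<k\leq m\\ \nu_{kl}=0}}g(-d_{jk})\Bigg).
\end{multline*}
Finally, for $a\in Q_+$ let
\begin{equation}\label{Udef}
 U_a(\xi)=\sum_{\nu\text{ of weight }a}\ \prod_{l=2}^MW_l(\xi^{(l)};\nu),
 \qquad \xi^{(l)}_j=\xi_j+\sum_{k>l}\nu_{jk}\quad(j\leq l).
\end{equation}
This is a finite sum, and we regard it as a rational function of $\xi$ and
$\theta$.

Let $\cD$ now denote the operator \eqref{LB} in the variables $y$, and put
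\[
 \rho=\frac\theta2\sum_{j<l}\tau_j\tau_l(e_j-e_l),\qquad
 e(\xi)=\sum_j\tau_j^{-1}\xi_j(\xi_j+2\rho_j),\qquad \xi^*=-\xi-2\rho .
\]
Then $\cD y^\xi\in y^\xi\mathcal{R}$ has leading coefficient
$e(\xi)=e(\xi^*)$. For generic $\xi$ there is thus a unique eigenfunction
$F_\xi\in y^\xi\mathcal{R}$ of $\cD$ with leading coefficient $1$. We compute
it by continuing the branching rule in $\xi$, as is done for $\tm=0$ in
\cite{NS}.

\begin{lemma}\label{HCLemma}
For generic $\xi$ we have $F_\xi=y^\xi\sum_{a\in Q_+}U_a(\xi^*)y^{-a}$.
\end{lemma}

\begin{proof}
The substitution $\xi\mapsto\xi^*$ acts by
\begin{equation}\label{star}
 d_{ij}\mapsto-d_{ij},\qquad \tilde d_{IJ}\mapsto-\tilde d_{IJ},\qquad
 h_{jI}\mapsto-h_{jI}-\theta-1,
\end{equation}
and $b(-u-\theta-1)=1/b(u)$. Take $\theta$ positive and irrational. Let
$\lambda$ satisfy $\lambda_{m+1}=\tm$, and suppose that consecutive terms in
$\lambda_1,\ldots,\lambda_m,\tm$ and in $\lambda'_1,\ldots,\lambda'_{\tm},m$
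are far apart.

Expand $SP_\lambda/\omega_\lambda$ in the polynomials $SP_\mu/\omega_\mu$ in
$y_1,\ldots,y_{M-1}$, and put $\nu_{jM}=\hat\lambda_j-\hat\mu_j\geq0$. We
claim that, when the $\nu_{jM}$ are small compared with these gaps, the
coefficient is $y_M^{|\lambda/\mu|}W_M(\hat\lambda^*;\nu)$. In the following,
$d$, $\tilde d$ and $h$ are evaluated at $\hat\lambda$.

If $\tm=0$, the coefficient of the power of $y_M$ is Macdonald's
$\psi_{\lambda/\mu}$. By \cite[VI.6, Example 2]{M} it equals
\[
 \prod_{1\leq i\leq j<m}\frac{\Omega(\mu_i-\mu_j+\theta(j-i))\,
 \Omega(\lambda_i-\lambda_{j+1}+\theta(j-i))}
 {\Omega(\lambda_i-\mu_j+\theta(j-i))\,\Omega(\mu_i-\lambda_{j+1}+\theta(j-i))},
\]
where $\Omega(u)=\Gamma(u+1)/\Gamma(u+\theta)$. Since
$\Omega(u-k)/\Omega(u)=(1-u-\theta)_k/(-u)_k$, this is
$A_{(\nu_{1M},\ldots,\nu_{M-1,M})}(-d;\theta)$, as claimed.

If $\tm>0$, duality and \cite[VI (6.24), (7.14)]{M} show that $\lambda/\mu$
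is a vertical strip, so that $\nu_{jM}\leq1$ for $j\leq m$. They also give
the coefficient as
$(-1)^{|\lambda/\mu|}\phi_{\lambda'/\mu'}(1/\theta)\,\omega_\mu/\omega_\lambda$.
Here Macdonald's $\phi_{\lambda'/\mu'}(1/\theta)$ is the product, over the
rows that meet the strip, of the quotients
$\prod b_\mu(s)/\prod b_\lambda(s)$ taken along the row.

The rows below row $m$, with their signs and the factor
$\omega_\mu/\omega_\lambda$, contribute
$\psi_{{}_m\lambda'/{}_m\mu'}(1/\theta)$. By the previous case this is
$A_{(\nu_{m+1,M},\ldots,\nu_{M-1,M})}(-\tilde d;1/\theta)$.

Consider a row $j\leq m$ with $\nu_{jM}=1$. We have
$\mu_{m+1}=\tm-1<\lambda_{m+1}$. By Lemma \ref{rowLemma} with $K=m$, the
boxes of leg length at most $m-j$ contribute the product of $g(d_{jk})$ over
all $j<k\leq m$ with $\nu_{kM}=0$. The other boxes are the first $\tm$ boxes
of the row in $\lambda$, and the first $\tm-1$ in $\mu$. Together with the
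sign they contribute
\[
 -\frac{\prod_{I<\tm}b(h_{jI}-1-\theta\nu_{m+I,M})}{\prod_{I\leq\tm}b(h_{jI})} .
\]
In view of \eqref{star}, this proves the claim.

Iterating the expansion, each term is labelled by non-negative integers
$\nu_{jl}$ and carries the monomial
$y^{\hat\lambda}\prod(y_l/y_j)^{\nu_{jl}}$. For fixed $a$, only finitely many
labels have weight $a$. So, if the gaps are large enough, the coefficient of
$y^{\hat\lambda-a}$ in $SP_\lambda/\omega_\lambda$ is $U_a(\hat\lambda^*)$.

Since $SP_\lambda$ is an eigenfunction of $\cD$, each coefficient of the
eigenvalue equation for the stated series vanishes on a Zariski dense set of
points $(\hat\lambda,\theta)$. It therefore vanishes identically.
\end{proof}

We now have two descriptions of $U_a$. Each introduces spurious poles, and
comparing the two removes them.

\begin{lemma}\label{regLemma}
If $\lambda_{m+1}=\tm$ and $\theta_0$ is non-special, then $U_a$ is regular
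at $(\xi,\theta)=(\hat\lambda,\theta_0)$.
\end{lemma}

\begin{proof}
Work in the factorial ring $\mathbb{C}[\theta^{\pm1}][\xi]$, and let $P$ be a
prime factor of the reduced denominator of $U_a$. By \eqref{Udef}, $P$ is, up
to a unit, an affine function of $\xi$ with linear part
$\tau_j^{-1}\xi_j-\tau_l^{-1}\xi_l$ for some $j<l$.

Suppose that $j\leq m<l=m+I$. Then \eqref{Udef} shows more precisely that
$P\in h_{jI}+1+\mathbb{N}+\theta\mathbb{N}$. The box $s=(j,I)$ lies in
$\lambda$, and $h_{jI}(\hat\lambda)=a(s)+\theta l(s)$. So $P$ does not vanish
at $(\hat\lambda,\theta_0)$.

In the other cases we use the recursion that determines $F_{\xi^*}$. It shows
that $P$ is also a unit multiple of
$e(\xi^*-a')-e(\xi^*)=e(\xi+a')-e(\xi)$, for some non-zero $a'\in Q_+$.
Comparing linear parts gives $a'=k(e_j-e_l)$ with $k\geq1$. Hence $P$ is a
unit multiple of $d_{jl}+k$ or of $\tilde d_{j-m,l-m}+k$. At $\hat\lambda$
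these lie in $1+\mathbb{N}+\theta^{\pm1}\mathbb{N}$, and so do not vanish at
$\theta_0$.
\end{proof}

If $\theta\notin\mathbb{Q}$, each term of \eqref{Udef} is finite at
$\hat\lambda$. For positive rational $\theta$ single terms may be singular,
and $U_a(\hat\lambda)$ is the limit in $\theta$ of their sum.

\begin{theorem}\label{seriesThm}
Let $\theta$ be non-special, let $\lambda$ be any partition and $m\geq0$, and
put $\bar m=(m,\lambda_{m+1})$. Define $u_\lambda(a)$ by
\[
 \sum_{a\in Q_+}u_\lambda(a)y^{-a}=G(y)\sum_{a\in Q_+}U_a(\hat\lambda)y^{-a}.
\]
Then
\begin{equation}\label{series}
 \omega_\lambda b_\lambda SP_\lambda(x)
 =\sum_{a\in Q_+}u_\lambda(a)f^{(\bar m)}_{\hat\lambda+a}(x),
\end{equation}
and only finitely many terms are non-zero.
\end{theorem}

\begin{proof}
Finiteness follows from the vanishing property of the $f^{(\bar m)}_a$. Both
sides are rational in $\theta$, and by Lemma \ref{regLemma} they are regular
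at all non-special values. We may thus assume $\theta>0$.

We use the quantum integrals $\cD_r$, $r\geq1$, of Sergeev and Veselov
\cite{SV04,SV05}; see also \cite[Section 2.3]{AHL}. They are polynomials in
the $y_j\partial/\partial y_j$ and the $(y_j+y_l)/(y_j-y_l)$, and they commute
with $\cD=\cD_2$. The $SP_\mu(y)$, $\mu\in H_{\bar m}$, are joint
eigenfunctions with pairwise distinct joint eigenvalues. Each $\cD_r$
preserves $y^\xi\mathcal{R}$, and multiplies the leading coefficient by a
polynomial $\chi_r(\xi)$. In particular, its eigenvalue on $SP_\mu$ is
$\chi_r(\hat\mu)$.

Let $Q$ be the lattice generated by $Q_+$. On the union of the spaces
$y^{\xi+a}\mathcal{R}$, $a\in Q$, define a linear functional by
\[
 \Phi_\xi(F)=[y^\xi]\Big(G^2F\sum_{a\in Q_+}U_a(\xi)y^{-a}\Big),
\]
where $[y^\xi]$ extracts a coefficient. First choose $\xi$ such that the
$U_a(\xi)$ are finite and the numbers $e(\xi+a)$, $a\in Q$, are distinct. By
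Lemma \ref{HCLemma}, $\Phi_\xi(F)$ is the constant term of
$\Delta F_{\xi^*}F$, where $\Delta=y^{2\rho}G^2$. Since
\[
 \cD=\Delta^{-1}\sum_j\tau_j^{-1}\,y_j\frac{\partial}{\partial y_j}\circ\Delta\circ
 y_j\frac{\partial}{\partial y_j},
\]
integration by parts gives $\Phi_\xi\circ\cD=e(\xi)\Phi_\xi$. Hence
$\Phi_\xi(F_{\xi+a})=0$ for $a\neq0$.

By commutativity and uniqueness, $\cD_rF_{\xi+a}=\chi_r(\xi+a)F_{\xi+a}$.
Every $F$ can be expanded in the $F_{\xi+a}$, and $\Phi_\xi(F)$ depends on
only finitely many coefficients of $F$. We conclude that
\[
 \Phi_\xi\circ\cD_r=\chi_r(\xi)\Phi_\xi .
\]
Applied to a monomial $y^{\xi+a}$, this is an identity between rational
functions of $\xi$ that involves finitely many $U_{a'}(\xi)$. By Lemma
\ref{regLemma} it remains valid at $\xi=\hat\lambda$.

The joint eigenvalues separate partitions, so $\Phi_{\hat\lambda}(SP_\mu)=0$
for $\mu\neq\lambda$ with $|\mu|=|\lambda|$. From the leading term we have
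$\Phi_{\hat\lambda}(SP_\lambda)=\omega_\lambda$. Now apply
$\Phi_{\hat\lambda}$ to the part of $\Pi$ of degree $|\lambda|$ in $y$. The
expansion of $\Pi$ in super Jack polynomials gives the left-hand side of
\eqref{series}, and the definition of the $f^{(\bar m)}_a$ gives the
right-hand side.
\end{proof}

For example, let $\bar m=(1,1)$ and $\lambda=(i,1^j)$ with $j\geq1$. There
are only two arrays, and the theorem reads
\[
 \omega_\lambda b_\lambda SP_\lambda=f^{(1,1)}_{(i,j)}
 +\frac{1-\theta}{i+\theta j}\sum_{k=1}^jf^{(1,1)}_{(i+k,j-k)} .
\]
Substituting \eqref{series} in \eqref{eigenbasis} yields the following
strengthening of Theorems 6.1 and 7.1 of \cite{H}.

\begin{corollary}
Let $\theta$ be non-special, $\alpha_2\neq0$ and
$H=H_{\bar n}\cap H_{\bar m}$, with $\bar m$ arbitrary. Whenever $\cL$ has an
eigenbasis in $V_H$, formulae \eqref{eigenbasis} and \eqref{series} express
one as explicit finite linear combinations of the polynomials
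$f^{(\bar m)}_a(x_1-x_0,\ldots,x_{n+\tn}-x_0)$.
\end{corollary}

\section{Concluding remarks}
We have determined when an eigenbasis exists, but not the Jordan form of
$\cL$ when it does not. For irrational $\theta$, equation \eqref{res} pairs
boxes by a central symmetry. A similar symmetry governs the analysis by
Sergeev and Veselov \cite{SV16} of Jack-Laurent symmetric functions at
special parameter values, and their methods may apply here.

The series of Section 5 are established only for non-special $\theta$. It
would also be useful to have a formula for $U_a$ in which each term is
regular at positive rational $\theta$.

\end{document}
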